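\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{One prime suffices: Feller couplings for random integers
and weighted permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Arratia's conjecture that, for every $n$, a uniform random integer
$N\le n$ can be coupled with the independent model
$M=\prod_{p\le n}p^{Z_p}$ in such a way that $N$ always divides $M$ times a
single prime. We also show that a random permutation with arbitrary cycle
weights, bounded above and below, is always contained in its independent
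Poisson model once a bounded number of cycles is removed.
\end{abstract}

\noindent\emph{Key words}: Kubilius model, Feller coupling, Arratia's
conjecture, stochastic domination, random permutations, additive functions,
multiplicative functions.

\section{Introduction}
\subsection{Random integers and the independent model}

The cycle counts $\alpha_1,\dots,\alpha_n$ of a random permutation of $n$
points are dependent, since $\sum j\alpha_j=n$. A construction that goes back
to Feller shows that a single cycle accounts for everything the permutation
has in excess of an independent process. We write $u^+=\max(u,0)$.

\begin{thmabc}[\cite{feller,abt}]
For every $n$, the cycle counts of a permutation with the Ewens distribution
of parameter $d>0$ can be coupled with independent Poisson variables $Z_j$ of
means $d/j$ so that always $\sum_{j\le n}(\alpha_j-Z_j)^+\le1$.
\end{thmabc}

Now let $N$ be uniform on $\{1,\dots,n\}$, and let $v_p(N)$ be the exponent of
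the prime $p$ in $N$. The independent model for $N$ is
\[
M=\prod_{p\le n}p^{Z_p},\qquad \Prob(Z_p\ge i)=p^{-i}\quad(i\ge0),
\]
with independent $Z_p$. By the fundamental lemma of Kubilius \cite{kubilius},
the model is accurate in total variation for the primes $p\le n^{o(1)}$. For
the whole factorization Arratia proved an asymptotic analogue of Theorem~A.

\begin{thmabc}[\cite{arratia}]
There are couplings of $N$ and $M$ for which
$\E\sum_{p\le n}|v_p(N)-Z_p|\le2+o(1)$, and for which
$\sum_{p\le n}(v_p(N)-Z_p)^+\le1$ with probability $1-o(1)$ as $n\to\infty$.
\end{thmabc}

In the same paper he conjectured that the exact analogue holds: for every $n$,
and with no exceptional event. As far as we know, this conjecture has remained
open. Squillace \cite{squillace} obtained couplings of this kind for
combinatorial structures when the independent process is tilted by a
sufficiently large parameter. A different conjecture of \cite{arratia}, on the
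Poisson--Dirichlet process, was proved by Haddad and Koukoulopoulos \cite{hk}.
Our main result is the conjectured statement.

\begin{thm}\label{main}
For every $n\ge1$ one can construct $N$, $M$ and a random prime $Q$ on one
probability space so that always
\[
N\mid QM,\qquad\text{that is,}\qquad \sum_{p\le n}\bigl(v_p(N)-Z_p\bigr)^+\le1 .
\]
\end{thm}

The prime $Q$ cannot be dropped for any $n\ge4$, because then
$\Prob(N=1)<\Prob(M=1)$. Since
$\E\sum_{p\le n}(Z_p-v_p(N))\ll1/\log n$, the coupling of Theorem~\ref{main}
also satisfies the first assertion of Theorem~B, with $2+O(1/\log n)$.

\subsection{Application to additive and multiplicative functions}

Comparisons of $N$ with its model usually carry a remainder term, or lose a
constant factor as in Ruzsa's inequality \cite{ruzsa}. Theorem~\ref{main}
gives comparisons that are exact, and so remain informative for events of
probability as small as $1/n$.

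\begin{thm}\label{appl}
Let $n\ge1$.
\begin{enumerate}
\item If $\mathcal B\subset\{2,\dots,n\}$, then the integers divisible by at
least one of the numbers $b/p$, where $b\in\mathcal B$ and $p$ is a prime
factor of $b$, have density at least $|\mathcal B|/n$.
\item If $f$ is completely additive and $0\le f(p)\le1$, then for all real $t$
\[
\frac1n\#\{k\le n: f(k)\ge t+1\}\le\Prob\Bigl(\sum_{p\le n}f(p)Z_p\ge t\Bigr).
\]
\item If $f$ is completely multiplicative and $0\le\rho\le f(p)\le1$, then
\[
\frac1n\sum_{k\le n}f(k)\ge\rho\prod_{p\le n}\frac{1-1/p}{1-f(p)/p}.
\]
\end{enumerate}
\end{thm}

Let us describe the method. We delete one prime from $N$ and show that the
quotient $J$ can be made to divide $M$. The natural choice, which comes from
Chebyshev's identity and underlies Arratia's construction, is to delete a
prime factor with probability proportional to its logarithm. Then
$\Prob(J=j)$ is roughly proportional to $1/j$. Two things prevent an exact
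inequality: repeated prime factors, and the irregular distribution of primes.

We use this choice only after the small prime factors of $N$ have been
revealed. The meaning of ``small'' depends on how much of $N$ is still unknown.
The logarithms of the small primes are then missing from Chebyshev's function,
and this saving pays for all later repeated factors. At the small primes the
sieve of Eratosthenes is accurate, so they need to be deleted only with small
probability. We use published explicit estimates for primes
\cite{buthe,dusart,rs}. All other numerical facts in the proof can be checked
with a pocket calculator.

\subsection{Random permutations}

Let $0<d^-\le d_j\le d^+$, and let $\nu_{n,d}$ be the probability measure on
the symmetric group $S_n$ that is proportional to
$\prod_jd_j^{\alpha_j(\sigma)}$. Its independent model consists of Poisson
variables $Z_j$ with means $d_j/j$. Zacharovas \cite{zakh} compared the mean
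values of multiplicative functions in the two settings by a Tauberian theorem
for Voronoi summation. Manstavi\v cius \cite{manst} obtained a total variation
approximation for the short cycles. Feller's construction is not available for
general weights (see \cite{mnz}). Nevertheless its conclusion survives, with no
regularity assumption on the $d_j$.

\begin{thm}\label{perm}
There is $K=K(d^-,d^+)$ such that, for every $n$, the cycle counts of a
permutation with law $\nu_{n,d}$ can be coupled with $Z_1,\dots,Z_n$ so that
always
\[
\sum_{j\le n}(\alpha_j-Z_j)^+\le K .
\]
For this coupling $\E\sum_{j\le n}|\alpha_j-Z_j|\ll_{d^-,d^+}1$.
\end{thm}

The constant $K$ cannot be absolute. If $n>K$ is fixed, $d_1=1$ and all other
weights tend to zero, then $\Prob(\alpha_1=n)\to1$, whereas
$\Prob(Z_1\ge n-K)\le1-1/e$.

\section{Proofs}
\subsection{Random integers}

In this subsection $p,q,P$ denote primes, and $p'$ is the prime following $p$.
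Put $\theta(t)=\sum_{q\le t}\log q$ and
\[
\eps(t)=\max(43,\log t)^{-3}<1.3\cdot10^{-5},\qquad g(u)=2.06\sqrt u-\log u .
\]
The function $\eps(t)$ is non-increasing, $t\eps(t)$ is increasing, and $g(u)$
is increasing for $u\ge1$.

\begin{lem}\label{primes}
\begin{enumerate}
\item[(a)] $t-2.06\sqrt t-t\eps(t)\le\theta(t)\le t+t\eps(t)$ for $t>0$.
\item[(b)] $\sum_{q\le t}(\log q)/q<\log t$ for $t>1$, and
$\prod_{q\le t}(1-1/q)>1/(1.9\log t)$ for $t\ge200$.
\item[(c)] $\sum_{t<q\le3t}(\log q)/q$ is at least $0.63$ for $t\ge23$, and at
least $0.7$ for $t\ge32$.
\item[(d)] $t-\theta(t)\ge g(t/11)+0.6$ for $11\le t\le210$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $0<t-\theta(t)<2.06\sqrt t$ for $0<t\le10^8$ by
\cite[Theorem~18]{rs}, and for $10^8\le t\le10^{19}$ by
\cite[Theorem~2]{buthe}. For $t\ge10^{19}>e^{43}$ we have
$|\theta(t)-t|\le t/\log^3t$ by \cite[Theorem~4.2]{dusart}.

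(b) The first inequality is \cite[(3.24)]{rs}. The second follows from the
bound $\prod_{q\le t}q/(q-1)<e^\gamma(1+\log^{-2}t)\log t$ of
\cite[(3.30)]{rs}.

(c) By \cite[(3.21), (3.23)]{rs} there is a constant $B$ such that
\[
-\frac1{2\log t}<\sum_{q\le t}\frac{\log q}q-\log t-B<\frac1{\log t}
\qquad(t\ge32).
\]
This gives the claim for $t\ge32$. For $23\le t\le32$ the primes from $37$ to
$67$ already contribute more than $0.63$.

(d) Since $t-g(t/11)$ increases, it is enough to check prime values of $t$:
\[
\begin{array}{c|ccccc}
t&13&19&11,17,23,29,31&37,\dots,113&127,\dots,199\\ \hline
t-\theta(t)\ge&2.69&2.91&3.25&5.88&10.4\\
g(t/11)+0.6\le&2.68&2.77&3.03&4.88&6.47
\end{array}
\]
\end{proof}

Let $\R_p$ be the set of positive integers, including $1$, that have no prime
factor less than $p$. Put
\[
\Phi_p(t)=|\R_p\cap[1,t]|,\qquad V_p=\prod_{q<p}\Bigl(1-\frac1q\Bigr),\qquad
D_p=2^{\pi(p)-4}.
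\]
Thus $D_7=1$, $D_{11}=2$, $D_{13}=4$, and so on.

\begin{lem}\label{rough}
\begin{enumerate}
\item[(a)] If $p\le7$ and $x\ge1$, then $p(\Phi_p(x)-1)\le\Phi_p(px)-1$.
\item[(b)] If $p\ge7$ and $t>0$, then $|\Phi_p(t)-V_pt|\le D_p$.
\item[(c)] If $p>200$ and $t>0$, then
$|\Phi_p(t)-V_pt|\le10.7\,t^{1-1/\log p}\log p$.
\item[(d)] The $i$-th smallest element of $\R_{11}$ is at least $4i-3$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By periodicity and monotonicity it suffices to take $x\in\R_p$ with
$x\le\prod_{q<p}q$. The case $x=1$ is trivial. For $p=x=5$ the claim is
$5\le8$. For $p=7$ and $x=7,11,13,17,19,23,29$, the left sides are
$7,14,21,28,35,42,49$ and the right sides are $13,20,24,31,35,42,54$.

(b) For $p=7$, the function $\Phi_7(t)-4t/15$ has period $30$ and lies in
$(0,1)$ at each of its eight jumps. The identity
$\Phi_{p'}(t)=\Phi_p(t)-\Phi_p(t/p)$ at most doubles the error.

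(c) Put $\beta=1-1/\log p$. In Legendre's formula bound each fractional part
$\{t/d\}$ by $(t/d)^\beta$. The error is then at most
$t^\beta\prod_{q<p}(1+q^{-\beta})$. By convexity,
$q^{-\beta}\le q^{-1}\bigl(1+(e-1)\log q/\log p\bigr)$. By
Lemma~\ref{primes}(b) the product is at most $e^{e-1}/V_p\le10.7\log p$.

(d) This follows from (b) for $i\ge16$, as $V_{11}=8/35$. The first fifteen
elements are $1$ and the primes from $11$ to $61$.
\end{proof}

We reveal the prime factors of an integer in increasing order. A \emph{node}
is a pair $(a,p)$, where $a$ is a positive integer with no prime factor greater
than $p$. The nodes form a binary tree with root $(1,2)$, in which the children
of $(a,p)$ are $(ap,p)$ and $(a,p')$. This corresponds to the partition
$a\R_p=ap\R_p\sqcup a\R_{p'}$. The \emph{path} of an integer $k$ consists of
the nodes $(a,p)$ with $k\in a\R_p$. We write $\nu'\prec\nu$ if $\nu'$ is a
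strict ancestor of $\nu$.

The next lemma is a case of the standard sequential criterion for stochastic
domination (compare \cite{kko}).

\begin{lem}\label{criterion}
Let $J$ be a random element of $\{1,\dots,n\}$ whose law is proportional to a
measure $\mu$. If
\begin{equation}\label{node}
\mu(ap\R_p)\le\frac1p\,\mu(a\R_p)
\end{equation}
at every node $(a,p)$, then $J$ and $M$ can be coupled so that $J\mid M$.
\end{lem}

\begin{proof}
Let $U_{p,i}$ be independent and uniform on $(0,1)$. Let $Z_p$ be the largest
$i\ge0$ such that $U_{p,1},\dots,U_{p,i}\le1/p$. Generate $J$ by walking from
the root: from $(a,p)$ go to $(ap,p)$ if
$U_{p,v_p(a)+1}\le\mu(ap\R_p)/\mu(a\R_p)$, and to $(a,p')$ otherwise.
By \eqref{node}, $v_p(J)\le Z_p$ for all $p$.
\end{proof}

We now define the rule for deleting a prime. Put
\[
W(p)=\begin{cases}0,&p\le7,\\ 32D_p^2,&11\le p<200,\\
\exp(3\log^2p),&p>200.\end{cases}
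\]
This is a non-decreasing function. Call a node $\nu=(a,p)$ \emph{early} if
$x=n/(ap)$ exceeds $W(p)$, and \emph{late} otherwise. Ancestors of early nodes
are early. Every path has a first late node $(c,P)$, which we call its
\emph{gate}. At a gate $P\ge11$ and $n/c\le PW(P)$. For an early node put
\[
h(\nu)=\begin{cases}0,&p\le7,\\ \kappa_pW(p)/x,&11\le p<200,\\
40\,x^{-1/\log p}\log^2p,&p>200,\end{cases}
\]
where $\kappa_{11}=1/16$, $\kappa_p=1/(4D_p)$ for $13\le p\le23$, and
$\kappa_p=1/(2D_p)$ for $29\le p<200$.

\begin{lem}\label{sums}
Fix a path and a prime $P\ge11$. Let $\Gamma$ be the sum of $h(\nu)$, and $S$
the sum of $h(\nu)\log(n/a)$, over the early nodes $\nu=(a,q)$ of the path with
$q\le P$. Then $\Gamma$ and $S$ obey the bounds in the table below. In
particular $S/(1-\Gamma)\le\eta(P)$, where $\eta(P)$ is defined by the last
row.
\[
\begin{array}{c|cccccc}
P&11&13&17&19,23&29,\dots,199&>200\\ \hline
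\Gamma\le&0.069&0.138&0.2&0.2&0.215&0.26\\
S\le&0.515&1.126&1.48&2.1&2.1&5.1\\
\eta(P)&0.56&1.31&1.9&2.7&2.7&7
\end{array}
\]
\end{lem}

\begin{proof}
For a fixed $q$, the values of $x$ at the early nodes $(a,q)$ of a path form a
geometric progression of ratio $q$ whose smallest term exceeds $W(q)$. Also
$n/a=qx$.

Let $11\le q<200$. The prime $q$ contributes at most $1.1\kappa_q$ to $\Gamma$.
It contributes at most
\[
\kappa_q\sum_{i\ge0}q^{-i}\log\bigl(q^{i+1}W(q)\bigr)
=\kappa_q\Bigl(\frac q{q-1}\log W(q)+\frac{q^2}{(q-1)^2}\log q\Bigr)
\]
to $S$. For $q=11,13,17,19,23$ this is less than $0.515$, $0.611$, $0.354$,
$0.2$, $0.112$. For the $i$-th prime after $29$, where $i\ge0$, it is at most
$2^{-7-i}(18+1.5i)$, and these terms sum to less than $0.305$.

A prime $q>200$ contributes to $S$ at most
\[
\frac{40\log^2q}{q^3}\sum_{i\ge0}e^{-i}\bigl(3\log^2q+(i+1)\log q\bigr)
\le\frac{210\log^4q}{q^3}.
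\]
The total is at most $210\int_{210}^\infty t^{-3}\log^4t\,dt<3$. At these nodes
$\log(n/a)>85$, so their contribution to $\Gamma$ is less than $3/85$.
\end{proof}

Let $k=q_1\cdots q_r\ge2$ with $q_1\le\dots\le q_r$. Attach to the factor $q_i$
the node $\nu_i=(q_1\cdots q_{i-1},q_i)$. If $(c,P)$ is the gate of $k$, then
$c$ is the product of the factors with early nodes. We delete exactly one
factor of $k$, as follows.
\begin{enumerate}
\item[(I)] For each early $\nu_i$, delete $q_i$ with probability $h(\nu_i)$.
\item[(II)] With the remaining probability, if $k/c>1$, delete one of the
factors $q_i$ of $k/c$, chosen with probability $\log q_i/\log(k/c)$.
If $k=c$, delete $q_r$ instead.
\end{enumerate}
From $k=1$ we delete nothing. Let $J$ be the result of applying this rule to
$N$, and put $\mu(j)=n\Prob(J=j)$. If all the factors of $a$ have early nodes,
write $\lambda(a)=1-\sum h(\nu_i)$, the sum being over those nodes.

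Two remarks will be used in computing $\mu$. First, the node of the deleted
factor lies on the paths of both $N$ and $J$. Second, if $\nu'=(a',q)$ is an
early node on the path of $j$ and $jq\le n$, then rule (I) turns $jq$ into $j$
at the node $\nu'$ with probability $h(\nu')$.

\begin{lem}\label{early}
Inequality \eqref{node} holds at every early node.
\end{lem}

\begin{proof}
Let $\nu=(a,p)$ be early and $x=n/(ap)$. We may assume that $x\ge1$. Write
$\Phi=\Phi_p$, $h=h(\nu)$ and $\lambda=\lambda(a)$. Sort the outcomes with
$J\in a\R_p$ according to whether or not the node of the deleted factor
precedes $\nu$. This gives
\[
\mu(a\R_p)\ge\lambda\bigl(\Phi(px)-1\bigr)+\sum_{\nu'=(a',q)\prec\nu}h(\nu')\Phi(px/q).
\]
Here we have omitted the outcome $N=1$, and the outcomes in which the last
clause of (II) produces $J=a$. Outcomes of these two kinds cannot occur in the
same computation for the child $(ap,p)$. Therefore
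\[
\mu(ap\R_p)=(\lambda-h)\bigl(\Phi(x)-1\bigr)+h\Phi(x/p)
+\sum_{\nu'=(a',q)\prec\nu}h(\nu')\Phi(x/q).
\]
For $p\le7$, the claim now follows from Lemma~\ref{rough}(a).

Let $p\ge11$ and $\Gamma'=\sum_{\nu'\prec\nu}h(\nu')$. Let $X\ge1$ be an upper
bound for $\Phi(t)-\Phi(pt)/p$ on $0<t\le x$. It suffices to prove
\begin{equation}\label{earlygoal}
h\bigl(\Phi(x)-\Phi(x/p)-1\bigr)\ge(1+\Gamma')X-1+\frac1p .
\end{equation}
For $p<200$, Lemma~\ref{rough}(b) allows us to take $X=D_p(1+1/p)$, and gives
$\Phi(x)-\Phi(x/p)\ge V_{p'}x-2D_p$.

If $p=11$, then $h=8/x$, $x>128$, $V_{13}=16/77$, $X=24/11$ and
$\Gamma'\le1/160$. The left side of \eqref{earlygoal} is at least
$128/77-40/128>1.34$. The right side is less than $1.29$.

For $p\ge13$ we have $h\le1-1/p$, so it is enough to show that
\begin{equation}\label{earlygoal2}
h\bigl(\Phi(x)-\Phi(x/p)\bigr)\ge(1+\Gamma')X .
\end{equation}
For $13\le p<200$ this follows from
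\[
\kappa_pD_p\bigl(32V_{p'}-2/D_p\bigr)\ge(1+\Gamma')(1+1/p).
\]
For $p=13,17,19,23$, the factor $32V_{p'}-2/D_p$ exceeds $5.63$, $5.52$,
$5.34$, $5.17$, while $\kappa_pD_p=1/4$ and $\Gamma'\le0.2$. So the inequality
holds. For $29\le p<200$ we have $V_{p'}>0.099$ by Lemma~\ref{primes}(b), and
the left side exceeds $1.5$.

For $p>200$, Lemma~\ref{rough}(c) allows $X=15\,x^{1-1/\log p}\log p$, because
$10.7(1+1/e)<15$. Since $x^{-1/\log p}\le p^{-3}$, it also gives
\[
\Phi(x)-\Phi(x/p)\ge\frac x{1.9\log p}-\frac{21.4\,x\log p}{p^3}\ge\frac x{2\log p}.
\]
Hence the left side of \eqref{earlygoal2} is at least $4X/3$, while
$\Gamma'\le0.26$.
\end{proof}

The late nodes are handled by the following inequality.

\begin{prop}\label{late}
Let $P\ge11$ and $0<Y\le PW(P)$. For $j\in\R_P$ put
\[
F_Y(j)=\sum_{P\le q\le Y/j}(v_q(j)+1)\log q,\qquad w(j)=F_Y(j)+r(j),
\]
where $0\le r(j)\le\min\bigl(\eta(P),Y/(3j)\bigr)$, and $r(j)=0$ if $Y/j<11$.
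Then, for all $a\in\R_P$ and $p\ge P$,
\[
\sum_{b\in\R_p}\Bigl(\frac{w(ab)}p-w(apb)\Bigr)\ge0 .
\]
\end{prop}

\begin{proof}
Write $W=W(P)$, $\Theta=\theta(P-1)$ and $x=Y/(ap)\le W$. Denote the summand by
$G_b$, and put $z=x/b$. Since $w(ab)\ge\theta(pz)-\Theta$,
Lemma~\ref{primes}(a) gives
\begin{equation}\label{parent}
\frac{w(ab)}p\ge z-z\eps(z)-2.06\sqrt{z/p}-\frac\Theta p .
\end{equation}
We will also use $\Theta/P<1.001$.

\emph{Step 1: the terms with $z<P$.} We claim that
\begin{equation}\label{positive}
G_b\ge0\quad(z<P),\qquad
G_b\ge0.45z\quad\text{if $pz\ge3P$ and }
\begin{cases}z<11,&\text{or}\\ z<P\text{ and }P>200.\end{cases}
\end{equation}
If $z<11$, then $w(apb)=0$, so $G_b\ge0$. If moreover $pz\ge3P$, then
\eqref{parent} gives $G_b\ge0.45z$, because
\[
\frac{2.06}{\sqrt{3P}}+\frac\Theta{3P}<0.548 .
\]
This last inequality follows from $\Theta/P<1.001$ for $P\ge31$. For smaller
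$P$ it follows from the values of $\Theta$ tabulated below.

If $11\le z<P$, then $w(apb)\le z/3$. By \eqref{parent},
\[
\frac{G_b}z\ge\frac23-\eps(z)-\frac{2.06}{\sqrt{11p}}-\frac{1.001}{11}.
\]
This is always positive, and exceeds $0.45$ when $p>200$.

\emph{Step 2: the terms with $z\ge P$.} Put $j=apb=Y/z$. Then
$\sum_qv_q(j)\log q=\log j\le\log W-\log(z/P)$, so
\[
w(j)\le\theta(z)-\Theta+\log W-\log(z/P)+\eta(P).
\]
Together with \eqref{parent} this yields
\begin{equation}\label{term}
G_b\ge z-\theta(z)-z\eps(z)+s+\log(z/P)-2.06\sqrt{z/p},
\end{equation}
where $s=(1-1/P)\Theta-\log W-\eta(P)$. The first values are as follows, with
$\Theta$ and $\log W$ rounded.
\[
\begin{array}{c|cccccc}
P&11&13&17&19&23&29\\ \hline
\Theta&5.347&7.745&10.310&13.143&16.088&19.223\\
\log W&4.852&6.238&7.625&9.011&10.397&11.784\\
s\ge&-0.56&-0.41&0.17&0.73&2.28&4.07
\end{array}
\]
For $P<200$, the difference $\Theta-\log W$ increases by $\log(P/4)$ from one
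prime to the next. Hence $s>5$ for $31\le P<200$. For $P>200$,
Lemma~\ref{primes}(a) gives $\Theta\ge0.858P$, and $\log W\le0.408P$. So
$s\ge0.41P$ in this range.

Put
\[
U=\begin{cases}210,&P\le23,\\ 9P,&29\le P<200,\\ 81P,&P>200.\end{cases}
\]
We claim that $G_b\ge0$ for $P\le z\le U$. Note that the last two terms of
\eqref{term} add up to at least $-g(z/P)\ge-g(z/11)$.
\begin{itemize}
\item For $P\le23$, Lemma~\ref{primes}(d) gives $G_b\ge0.6-0.003-0.56>0$.
\item For $29\le P<200$, Lemma~\ref{primes}(a) gives
$G_b\ge4.07-0.047-g(9)>0$, as $g(9)<3.99$.
\item For $P>200$, it gives $G_b\ge0.41P-0.003P-g(81)>0$, as $g(81)<14.2$.
\end{itemize}
Thus all terms are non-negative if $x\le U$. Assume from now on that $x>U$.

\emph{Step 3: the negative terms.} For $z>U$ we have $s+\log(z/P)>0$, so
\eqref{term} gives
\[
G_b\ge-H(z),\qquad H(z)=2.06\sqrt{z/p}+2z\eps(z).
\]
The function $H$ is increasing. By Lemma~\ref{rough}(d), the negative terms
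have total absolute value at most
\begin{equation}\label{negative}
H(x)+\frac14\int_1^{x/U}H(x/b)\,db
\le x\Bigl\{\frac{1.03}{\sqrt p}\Bigl(\frac1{\sqrt U}+\frac1{\sqrt x}\Bigr)
+2\eps(U)+\frac12\int_U^\infty\eps(z)\frac{dz}z\Bigr\}.
\end{equation}
We will outweigh this by terms in which $b$ is prime. Put
$L=\log(px/3P)\le\log(W/3)$.

\emph{Step 4: the case $P<200$.} Let $t=px/(9P)$. Since $x>U$, we have $t>p$
and $t>23$. The primes $b\in(t,3t]$ belong to $\R_p$ and satisfy
$3P\le pz<9P$, so $z<11$. By \eqref{positive} and Lemma~\ref{primes}(c) they
contribute at least $0.45\cdot0.63\,x/L>0.28\,x/L$.

It remains to show that $L$ times the braces in \eqref{negative} is less than
$0.28$. The terms containing $\eps$ add up to at most
$2\cdot43^{-3}+0.75\cdot43^{-2}<4.4\cdot10^{-4}$, and $L<62$. So they give less
than $0.03$. The function $u^{-1/2}\log(u/3)$ decreases for $u\ge U$, and
$px/P>U$. Therefore
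\[
\frac L{\sqrt{pU}}+\frac L{\sqrt{px}}
\le\frac{\log(W/3)+\log(U/3)}{\sqrt{PU}}<0.2 .
\]
For $P\le23$ the last inequality is read from the table. For $29\le P<200$ we
have $\pi(P)-1\le P/3$. Hence $W\le4^{P/3}/2$, and the fraction equals
$\log(WP)/(3P)<0.19$. Since $1.03\cdot0.2+0.03<0.28$, this case is complete.

\emph{Step 5: the case $P>200$.} Let $t=px/(81P)>p$. The primes
$b\in(t,27t]$ satisfy $3P\le pz<81P$, so $z<81<P$. By \eqref{positive} and
three applications of Lemma~\ref{primes}(c), they contribute at least
\[
\frac{0.45\cdot2.1\,x}L\ge\frac{0.315\,x}{\log^2P}.
\]
With $\ell=\log U>\log P+4$, the braces in \eqref{negative} are at most
\[
\frac{2.06}{9P}+\frac2{\ell^3}+\frac1{4\ell^2}
\le\frac{0.032}{\log^2P}+\frac1{4(\ell-4)^2}\le\frac{0.282}{\log^2P}.
\]
The proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify \eqref{node} at the late nodes. Fix a gate $(c,P)$, and put
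$Y_0=n/c\le PW(P)$ and $\lambda=\lambda(c)$. The gate and its descendants are
the nodes $(ca,p)$ with $a\in\R_P$ and $p\ge P$. If $Y_0<P$, the left side of
\eqref{node} vanishes at all of them. So assume that $Y_0\ge P$.

By the two remarks preceding Lemma~\ref{early}, for $j\in\R_P$ with $j>1$,
\begin{equation}\label{mulate}
\mu(cj)=\lambda\sum_{P\le q\le Y_0/j}\frac{(v_q(j)+1)\log q}{\log(jq)}
+\sum_{\substack{\nu'=(a',q)\prec(c,P)\\ q\le Y_0/j}}h(\nu').
\end{equation}
For $j=1$, the left side is at least the right side. The possible surplus
comes from the last clause of (II) and from $N=1$. It can only increase the
right side of \eqref{node}, so we ignore it. Substituting
\[
\frac1{\log(jq)}=\frac1{\log Y_0}+\int_{jq}^{Y_0}\frac{dY}{Y\log^2Y},
\]
we write the right side of \eqref{mulate} as
\begin{equation}\label{mixture}
\frac\lambda{\log Y_0}\bigl(F_{Y_0}(j)+r(j)\bigr)
+\lambda\int_P^{Y_0}F_Y(j)\frac{dY}{Y\log^2Y}.
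\end{equation}
Here $r(j)$ is the second sum in \eqref{mulate} multiplied by
$(\log Y_0)/\lambda$.

Since $h$ vanishes for $q\le7$, we have $r(j)=0$ when $Y_0/j<11$. Since
$Y_0\le n/a'$, Lemma~\ref{sums} gives $r(j)\le\eta(P)\le7$ for every $j$. It
also gives $r(j)\le2.1/0.74<11/3$ when $Y_0/j<211$. Hence
$r(j)\le Y_0/(3j)$ in all cases.

Proposition~\ref{late} therefore applies to the first term of \eqref{mixture}
and, with $r=0$, to each $F_Y$. This proves \eqref{node} at every late node.
With Lemmas~\ref{early} and~\ref{criterion} we obtain a coupling in which
$J\mid M$. Given $J$ and $M$, draw $N$ from its conditional law given $J$. Then
$N/J$ is a prime, or $N=J=1$. The theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
Use the coupling just constructed. If $N\in\mathcal B$, then $J$ is one of the
numbers $b/p$, and $M$ is a multiple of it. For a subset of $\{1,\dots,n\}$,
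the probability that $M$ is a multiple of one of its elements equals the
density of its set of multiples. This proves the first part. In the second part
$f(N)\le f(J)+1\le f(M)+1$. In the third part
$f(N)\ge\rho f(J)\ge\rho f(M)$, and we take expectations.
\end{proof}

\subsection{Random permutations}

Here implied constants depend only on $d^-$ and $d^+$. Put $\varrho=d^+/d^-$,
and $d_l=0$ for $l\le0$. For a vector $z$ of cycle counts write
$T(z)=\sum jz_j$ and $|z|=\sum z_j$.

Let $\xi$ be the cycle type that remains when the cycle containing the point
$1$ is deleted. If the permutation has type $z+e_l$, that cycle has length $l$
with probability $l(z_l+1)/n$. Hence Cauchy's formula gives
\begin{equation}\label{xi}
\Prob(\xi=z)\ \text{ is proportional to }\ d_{n-T(z)}\,\Prob(Z=z).
\end{equation}
If $d_j$ is non-decreasing, Harris's inequality now proves the theorem with
$K=1$. In general we argue as for integers, with blocks of cycle lengths in
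place of primes. For real $u\ge1$ put
\[
T_u=\sum_{u\le j\le n}jZ_j,\qquad \Psi^{(u)}(y)=\E\,d_{y-T_u}.
\]

\begin{lem}\label{psi}
There are $C\ge1$ and $0<c<1$, depending only on $d^\pm$, such that for all
integers $1\le y\le n$ and $s\ge0$, and all $u\ge1$,
\[
\Psi^{(u)}(y-s)\le\varrho\,\Psi^{(u)}(y),\qquad
\bigl|\Psi^{(u)}(y-s)-\Psi^{(u)}(y)\bigr|
\le C\Bigl(\frac{s+u}y\Bigr)^c\,\Psi^{(u)}(y).
\]
\end{lem}

\begin{proof}
The first inequality follows from
$d^-\Prob(T_u<y)\le\Psi^{(u)}(y)\le d^+\Prob(T_u<y)$. It implies the second
unless $s+u\le y/4$, which we now assume.

Both $\Psi^{(u)}(y)$ and $\Psi^{(u)}(y-s)$ contain the factor
$\Prob(Z_j=0\text{ for }j>y)$. After cancelling it, we may replace $T_u$ by
$T'=\sum_{u\le j\le y}jZ_j$. With probability $\gg1$, no length in
$(y/(2d^++2),y]$ occurs. The shorter lengths have expected total at most $y/2$.
So $\Prob(T'<y)\gg1$, and it suffices to show that the total variation distance
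between $T'$ and $T'+s$ is $\ll((s+u)/y)^c$.

Let $m_1\le m\le m_0$ be the integers with $s+u\le2^m\le y/2$. For each such
$m$, split off from $Z$ an independent Poisson process of constant intensity
$d^-2^{-m-1}$ on the integers in $[2^m,2^{m+1})$. It has exactly one point with
probability $(d^-/2)e^{-d^-/2}=1-2^{-c}$; this defines $c\in(0,1)$. That point
is then uniform on an interval of length $2^m$. Conditioning on the largest $m$
for which this happens, we bound the distance by
\[
2^{-c(m_0-m_1+1)}+\sum_{m=m_1}^{m_0}2^{-c(m_0-m)}\frac s{2^m}\ll2^{-c(m_0-m_1)} .
\]
This is $\ll((s+u)/y)^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perm}]
Choose constants in the following order:
\begin{itemize}
\item an integer $R$ with $R^c\ge8\varrho$, and $\Lambda=d^+(1+\log R)$;
\item a positive integer $k$ with $4\varrho\Lambda^k/(k-1)!\le1$, and
$C_1=2C(k+\Lambda+2)$;
\item a number $A\ge1$ with $C_1A^{-c}\le1/4$ and
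$4\Lambda e^\Lambda C_1A^{-c}\le1/(4\varrho)$.
\end{itemize}
The $i$-th block consists of the lengths $j\le n$ with $R^{i-1}\le j<R^i$.
Write $z^i$ for the restriction of $z$ to this block. Let $\pi_i$ be the law of
$Z^i$, and let $\Lambda_i=\E|Z^i|\le\Lambda$. Put $\Psi_i=\Psi^{(R^i)}$, so
that $\Psi_{i-1}(y)=\E\,\Psi_i(y-T(Z^i))$. Define
\[
\delta_i(v,y)=C_1(vR^i/y)^c,\qquad
h_i(v,y)=\min\Bigl(4\delta_i(v,y),\,1-\frac1{4\varrho}\Bigr).
\]

\emph{The deletion rule.} Put $y_i=n-\sum_{l<i}T(\xi^l)$. Call block $i$ early
if $y_i\ge AR^i$. The early blocks form an initial segment. Go through them in
order. At block $i$, with probability $h_i(|\xi^i|,y_i)$, delete
$\min(k,|\xi^i|)$ of its cycles, chosen uniformly, and leave the subsequent
early blocks untouched. Finally, delete all cycles in the blocks that are not
early. Call the result $\zeta$.

If $i$ is the first block that is not early, the cycles from that block on have
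total length less than $AR^i$, and each has length at least $R^{i-1}$. So
$\zeta$ is obtained from the permutation by deleting at most $K=1+k+AR$ cycles.

We will show that for every $i$, every history $z^1,\dots,z^{i-1}$ and every
$z\ne0$,
\begin{equation}\label{block}
\Prob\bigl(\zeta^i=z\mid\zeta^1=z^1,\dots,\zeta^{i-1}=z^{i-1}\bigr)\le\pi_i(z).
\end{equation}
Then, block by block, we can arrange that $\zeta^i$ is either $0$ or $Z^i$,
with the $Z^i$ independent. Thus $\zeta\le Z$, which is the first assertion.

If block $i$ is not early, then $\zeta^i=0$. So in proving \eqref{block} we may
also condition on block $i$ being early. Put $y=n-\sum_{l<i}T(z^l)\ge AR^i$,
and abbreviate $\delta(v)=\delta_i(v,y)$ and $h(v)=h_i(v,y)$. Note that
$\delta(1)\le1/4$ and $h(v)\le4v\delta(1)$.

\emph{The weight of earlier deletions.} Split the conditioning event according
to the total length $s\le kR^i$ deleted from the earlier blocks. By \eqref{xi},
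the parts have probabilities proportional to $\gamma_s\Psi_{i-1}(y-s)$. Here
$\gamma_s$ is the probability of the same part with $Z$ in place of $\xi$,
divided by $\prod_{l<i}\pi_l(z^l)$. In particular
$\gamma_0=\prod_{l<i}(1-h_l)$, where $h_l$ is the deletion probability at block
$l$ along the given history.

Consider the outcomes in which a deletion is made in block $l$ of $Z$. The
density of the result with respect to $\pi_l$ is
\begin{equation}\label{thinned}
h_l(v+k,\cdot)\frac{\Lambda_l^k\,v!}{(v+k)!}
\le\frac{4\Lambda^k}{(k-1)!}\,\delta_l(1,\cdot)
\end{equation}
at a configuration with $v\ge1$ cycles. At the empty configuration it is
$\sum_{v=1}^kh_l(v,\cdot)\Lambda_l^v/v!$. For $l<i$ the omitted argument is at
least $y$, so both densities are at most
$4\Lambda e^\Lambda C_1A^{-c}R^{-c(i-l)}$. Since every factor of $\gamma_0$ is
at least $1/(4\varrho)$, we obtain
\begin{equation}\label{gamma}
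\sum_{s>0}\gamma_s\le\gamma_0\cdot4\Lambda e^\Lambda C_1A^{-c}
\sum_{l<i}\bigl(4\varrho R^{-c}\bigr)^{i-l}\le\frac{\gamma_0}{4\varrho}.
\end{equation}

\emph{The next block.} Let $z\neq0$ be a configuration in block $i$, with
$v=|z|$ and $t=T(z)$. Put $\psi=\Psi_i(y)$. By Lemma~\ref{psi} and Jensen's
inequality, for $0\le s\le kR^i$,
\[
\Psi_i(y-s-t)\le\min\bigl(\varrho,1+\tfrac12\delta(v)\bigr)\psi,\qquad
\Psi_{i-1}(y-s)\ge\bigl(1-\tfrac12\delta(1)\bigr)\psi .
\]
On the scale used above, the probability that $\zeta^i=z$, divided by
$\pi_i(z)$, is at most
\[
\gamma_0\bigl(1-h(v)\bigr)\Psi_i(y-t)+\gamma_0\,\delta(1)\psi
+\sum_{s>0}\gamma_s\Psi_i(y-s-t).
\]
The middle term accounts for a deletion in block $i$. It is bounded by
\eqref{thinned}, the first inequality of Lemma~\ref{psi}, and the choice of
$k$. Subtract the total weight $\sum_{s\ge0}\gamma_s\Psi_{i-1}(y-s)$ and use
\eqref{gamma}. The difference is at most $\gamma_0\psi$ times
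\[
\bigl(1-h(v)\bigr)\min\bigl(\varrho,1+\delta(v)\bigr)-1+2\delta(1)
+\frac{\min(\varrho,\delta(v))}{4\varrho}.
\]
If $h(v)=4\delta(v)$, this is at most
$-3\delta(v)+2\delta(1)+\delta(v)/4\le0$. If $h(v)=1-1/(4\varrho)$, it is at
most $\frac14-1+\frac12+\frac14=0$. This proves \eqref{block}.

Finally, put $m_n=[x^n]\exp\sum_jd_jx^j/j$. Then
$\E\alpha_j=(d_j/j)\,m_{n-j}/m_n$, and
\[
\E\sum_{j\le n}|\alpha_j-Z_j|\le2K+\sum_{j\le n}\frac{d_j}j
\Bigl(1-\frac{m_{n-j}}{m_n}\Bigr).
\]
By \cite[Lemma~9]{zakh} we have $\sum_{j\le n}j^{-1}|m_{n-j}/m_n-1|\ll1$. The
theorem is proved.
\end{proof}

\end{document}
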